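# A short proof of the golden-ratio bound for online packet scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Chrobak, Jeż, Li, Sgall and Veselý proved that online packet scheduling has a deterministic φ-competitive algorithm on 4-bounded instances, where φ = (1+√5)/2. Veselý, Chrobak, Jeż and Sgall later removed the restriction with a long amortized analysis. We give a new algorithm whose analysis consists of two short lemmas and a two-case calculation. The proof is self-contained and works for arbitrary deadlines, so it yields both results.

## 1. Introduction

An instance is a finite set of packets. Packet $j$ has an integer release time $r_j\ge1$, an integer deadline $d_j\ge r_j$ and a weight $w_j\ge0$. It is *pending* in step $t$ if $r_j\le t\le d_j$ and it was not sent before $t$. In each step, or *slot*, an online algorithm may send one pending packet, without knowing the packets released later.

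Let ALG be the total weight the algorithm sends, and let OPT be the maximum total weight of an offline schedule. The algorithm is *$R$-competitive* if $\mathrm{OPT}\le R\cdot\mathrm{ALG}$ on every instance. An instance is *$s$-bounded* if $d_j\le r_j+s-1$ for all $j$.

**Previous results.** No deterministic algorithm has a ratio below $\phi$, even on 2-bounded instances [1, 5, 7]. Ratio $\phi$ was attained:

- for 2-bounded instances by Kesselman et al. [8];
- for 3-bounded instances by Chin et al. [4];
- for 4-bounded instances by Böhm et al. [2, Theorem 3.1], with the algorithm ToggleH;
- for all instances by Veselý et al. [10], with the algorithm PlanM. This improved the ratio 1.828 of Englert and Westermann [6]. See [9] for an exposition.

To my knowledge, [2] and [10] are the only existing proofs that cover 4-bounded instances. We give another.

> **Theorem.** The deterministic online algorithm of Section 3 satisfies $\mathrm{OPT}\le\phi\cdot\mathrm{ALG}$ on every instance. In particular, it is $\phi$-competitive on 4-bounded instances.

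**What is new.** The bound is known; the algorithm and the proof are new. We obtain the guarantee of [2] and [10] by replacing their algorithms, and do not reanalyze ToggleH or PlanM. The separate lookahead model of [2] is not considered.

The proof in [2] puts the optimal schedule in a normal form and uses five kinds of charges. It has six cases, the last of which treats two steps together and depends on 4-boundedness. The algorithm of [10] changes the weights and deadlines of pending packets. Its analysis follows the segments of an optimal plan and maintains a backup plan that depends on the adversary.

Our proof needs none of these devices. It never modifies a packet or a schedule, and it uses nothing about the optimal schedule except feasibility. No outside result is used.

**Borrowed ideas.** Two ideas come from [10]. One is to rank a packet by its weight plus $\phi$ times the weight of a substitute. The other is to keep for each slot a threshold that never decreases. The use of substitutes goes back to [6]. The profile $Y(X)$ below is the classical greedy schedule that puts each job in its latest free slot. Marginal values taken in arrival order are familiar from streaming submodular maximization [3]. Lemma 1 is an application of weak duality for bipartite matching.

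## 2. Profiles

A *profile* is a sequence $y=(y_1,y_2,\dots)$ of nonnegative reals, one for each slot, with finitely many nonzero entries. We write $\vee$ for the maximum of numbers and the entrywise maximum of profiles, and put $a^+=a\vee0$.

To *insert* packet $j$ into $y$, bring the number $w_j$ to slot $d_j$ and move towards slot 1. Each slot keeps the larger of its entry and the incoming number, and passes the smaller one on. Whatever leaves slot 1 is discarded. Call the result $y\oplus j$.

Entries after $d_j$ do not change. For $\tau\le d_j$, the number reaching slot $\tau$ and the new entry of that slot are

$$
k_\tau(y,j)=\min\{w_j,\,y_{\tau+1},\dots,y_{d_j}\},\qquad (y\oplus j)_\tau=y_\tau\vee k_\tau(y,j). \tag{1}
$$

In particular, $k_{d_j}(y,j)=w_j$. For a set $X$ of packets, let $Y(X)$ be the result of inserting them one by one into the zero profile. We need three facts.

**(A)** *$Y(X)$ does not depend on the order of insertion. The entry $Y(X)_\tau$ depends only on the packets with deadline at least $\tau$, and does not decrease when packets are added to $X$.*

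Over all insertions, a slot keeps the largest among its initial 0 and the numbers reaching it, and passes on all the others. By downward induction on $\tau$, the multiset of numbers reaching slot $\tau$ is therefore determined by the set of packets with deadline at least $\tau$. Additional packets may thus be inserted last, and an insertion lowers no entry.

**(B)** *For $t\le d_j$, inserting $j$ into $y$ increases $\sum_{\tau>t}y_\tau$ by $w_j-k_t(y,j)$.*

If $t<d_j$, the number $w_j$ enters these slots and $k_t(y,j)$ leaves them. If $t=d_j$, both quantities in (B) are zero.

**(C)** *If $m$ is a nonincreasing profile, then $(m\vee y)\oplus j=m\vee(y\oplus j)$.*

Let $\tau\le d_j$. Maximum distributes over minimum, and $m_\tau\ge m_\sigma$ for $\sigma>\tau$. Hence $m_\tau\vee k_\tau(m\vee y,j)=m_\tau\vee k_\tau(y,j)$, and (1) gives the claim.

## 3. The algorithm

In every step $t$, add a dummy packet of weight 0 with release time and deadline $t$, so that some packet is always pending. Sending a dummy means staying idle. Order the packets by release time, breaking ties arbitrarily but permanently. For a set $U$ of packets, $U_{<j}$ denotes those that precede $j$.

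The algorithm maintains a nonincreasing profile $m$, the *floor*, which is initially zero.

> **Step $t$.** Let $U$ be the set of pending packets, and let $\mu$ be the value of $m_t$ at the start of the step.
>
> 1. For each $j\in U$, compute
> $$e_j=k_t\big(Y(U_{<j}),\,j\big),\qquad v_j=w_j-\frac{w_j-e_j}{\phi}.$$
> Let $E=\max_{j\in U} e_j$ and $V=\max_{j\in U} v_j$.
> 2. If $V\ge\mu$, send a packet $p$ with $v_p=V$. Otherwise, send a packet $p$ with $e_p=E$.
> 3. Let $c=k_t\big(m\vee Y(U\setminus\{p\}),\,p\big)$. Replace $m_\tau$ by $m_\tau\vee c$ for all $\tau\le d_p$.

Line 3 keeps $m$ nonincreasing. Line 1 amounts to inserting the pending packets in arrival order and recording the number $e_j$ that each insertion brings to the current slot. Thus

$$
E=Y(U)_t,\qquad e_j\le v_j\le w_j,\qquad E\le V,\qquad c\le w_p. \tag{2}
$$

The floor accounts for the possibility that the optimum sends $p$ later than we do. The analysis assigns a price to every slot, and line 3 promises that each later slot available to $p$ will have price at least $c$. Lemma 1 bounds OPT using these promises, and Lemma 2 bounds the cost of keeping them.

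## 4. The analysis

Fix an instance. Sums over $t$ run from 1 to its largest deadline. The symbols $U,\mu,e_j,v_j,E,V,p,c$ refer to step $t$, and we write $V(t)$, $e_j(t)$ and so on when the step must be named.

**Lemma 1.**
$$
\mathrm{OPT}\le\sum_t\Big[(V\vee\mu)+\frac E\phi+w_p-\min\{v_p,c\}\Big].
$$

*Proof.* For $j\in U(t)$, let $g_j(t)\ge0$ be the amount by which inserting $j$ into $y=Y(U(t)_{<j})$ raises the entry of slot $t$. Thus $g_j(t)=(e_j(t)-y_t)^+$, and $\sum_{j\in U(t)}g_j(t)=E(t)$ by (2). Let $G_j$ be the sum of $g_j(t)$ over the steps in which $j$ is pending. Then $\sum_jG_j=\sum_tE(t)$.

Suppose that $j$ is pending in both steps $t-1$ and $t$. Packets released at time $t$ come after $j$, so $U(t)_{<j}\subseteq U(t-1)_{<j}$. With $y$ as above, (A) and (1) give

$$
e_j(t-1)\ \ge\ k_{t-1}(y,j)\ =\ \min\{e_j(t),y_t\}\ =\ e_j(t)-g_j(t).
$$

Equivalently, $v_j(t)\le v_j(t-1)+g_j(t)/\phi$. Let $t_j$ be the last step in which $j$ is pending. Iterating this inequality, we get

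$$
v_j(t_j)\ \le\ v_j(t)+G_j/\phi\ \le\ V(t)+G_j/\phi\qquad(r_j\le t\le t_j). \tag{3}
$$

Put $b_j=w_j-\min\{v_j(t_j),c(t_j)\}$ if the algorithm sends $j$, and $b_j=0$ otherwise. A packet that is never sent has $t_j=d_j$, and hence $e_j(t_j)=v_j(t_j)=w_j$. So every packet satisfies $b_j\ge0$ and $w_j\le v_j(t_j)+b_j$. We claim that

$$
w_j\ \le\ \big(V(t)\vee\mu(t)\big)+G_j/\phi+b_j\qquad(r_j\le t\le d_j). \tag{4}
$$

For $t\le t_j$, this follows from (3). If $t_j<t\le d_j$, then $j$ was sent in step $t_j$, and line 3 ensures that $\mu(t)\ge c(t_j)\ge w_j-b_j$.

Sum (4) over the pairs $(j,t)$ of an optimal schedule. Each packet and each slot occurs at most once, and all terms are nonnegative. Therefore

$$
\mathrm{OPT}\le\sum_t(V\vee\mu)+\frac1\phi\sum_jG_j+\sum_jb_j,
$$

which is the stated bound. ∎

**Lemma 2.** *In every step, $c\le\mu\vee E$. Moreover,*
$$
0\le\sum_t\big[c-e_p-(\mu-E)^+\big].
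$$

*Proof.* Fix a step $t$, and let $m$ and $m'$ be the floor before and after it. Put $x=Y(U\setminus\{p\})$ and $y=Y(U)$. By (A) and (C),

$$
x\oplus p=y,\qquad (m\vee x)\oplus p=m\vee y.
$$

In the second insertion, the number reaching slot $t$ is $c$. So (1) and (2) give $c\le(m\vee y)_t=\mu\vee E$.

In the first insertion, the number reaching slot $t$ is $k_t(x,p)\ge e_p$, because $U_{<p}\subseteq U\setminus\{p\}$. Applying (B) to both insertions gives

$$
\sum_{\tau>t}(y_\tau-x_\tau)\le w_p-e_p,\qquad
\sum_{\tau>t}\big((m\vee y)_\tau-(m\vee x)_\tau\big)=w_p-c.
$$

Subtract the equation from the inequality and use $(a\vee b)-b=(a-b)^+$:

$$
\sum_{\tau>t}(m_\tau-x_\tau)^+\ \le\ \sum_{\tau>t}(m_\tau-y_\tau)^+ +c-e_p. \tag{5}
$$

Define the *deficit* after step $t$ as $D(t)=\sum_{\tau>t}(m'_\tau-x_\tau)^+$, with $D(0)=0$. By the definition of $c$, we have $c\le m_\tau\vee x_\tau$ for $t<\tau\le d_p$. Hence $m'_\tau\vee x_\tau=m_\tau\vee x_\tau$ for all $\tau>t$, and the left side of (5) equals $D(t)$.

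Every packet left over from step $t-1$ with deadline at least $t$ belongs to $U$. So (A) gives $x_\tau(t-1)\le y_\tau$ for $\tau\ge t$, and therefore

$$
D(t-1)\ \ge\ \sum_{\tau\ge t}(m_\tau-y_\tau)^+\ =\ (\mu-E)^+ +\sum_{\tau>t}(m_\tau-y_\tau)^+.
$$

This also holds for $t=1$, where $m=0$. Together with (5), it yields

$$
D(t)-D(t-1)\le c-e_p-(\mu-E)^+.
$$

Summing over $t$ proves the lemma, since the deficit starts at zero and is never negative. ∎

**Proof of the Theorem.** Add the two summed inequalities of Lemmas 1 and 2. Since $c-\min\{v_p,c\}=(c-v_p)^+$, we obtain $\mathrm{OPT}\le\sum_tC(t)$, where

$$
C(t)=(V\vee\mu)-(\mu-E)^+ +\frac E\phi+(w_p-e_p)+(c-v_p)^+.
$$

It remains to show that $C(t)\le\phi w_p$ in every step. We use (2) and the identity $1+1/\phi=\phi$.

*Case $V\ge\mu$.* Here $v_p=V\ge\mu\vee E\ge c$, by Lemma 2. Hence

$$
C(t)\le v_p+\frac{v_p}\phi+(w_p-e_p)=\phi v_p+(w_p-e_p)=\phi w_p.
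$$

*Case $V<\mu$.* Here $e_p=E\le V<\mu$, so $(V\vee\mu)-(\mu-E)^+=e_p$. Also $(c-v_p)^+\le w_p-v_p=(w_p-e_p)/\phi$. Hence

$$
C(t)\le e_p+\frac{e_p}\phi+(w_p-e_p)+\frac{w_p-e_p}\phi=\phi w_p.
$$

Summing over $t$ gives $\mathrm{OPT}\le\phi\cdot\mathrm{ALG}$. ∎
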